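\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Kc}{\mathcal K}
\newcommand{\gf}{\mathfrak g}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\newcommand{\pf}{\mathfrak p}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
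\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The range of the Fourier transform]{The range of the Fourier transform\\ on $C^*$-algebras of solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of the operator-valued Fourier transform on $C^*(G)$ for every connected solvable Lie group $G$ of type~I. If $G$ is nilpotent or, more generally, exponential, then a bounded Borel operator field on $\wh G$ lies in that range if and only if it satisfies a Riemann--Lebesgue condition, is weakly continuous on the closure of the space of polarizations, and is uniformly quasi-local. None of these conditions can be omitted. For the other solvable groups, polarizations are replaced by subgroups of the product of $G$ with an oscillator group. We also give one integral formula, valid for all these groups, for the maps that recover a Fourier transform near a closed subset of $\wh G$ from its values on that subset. Finally, we extend the criterion to the reduced $C^*$-algebras of all real linear algebraic groups.
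\end{abstract}

\maketitle

\section{Introduction}

A function on the dual of a finite-dimensional real vector space $V$ is the Fourier transform of an element of $C^*(V)$ exactly when it is continuous and vanishes at infinity. In this paper we find the counterpart of this criterion for all connected solvable Lie groups $G$ of type~I, and in particular for all nilpotent and all exponential Lie groups. (See Theorems \ref{expo} and~\ref{solv}.) The Fourier transform of $a\in C^*(G)$ is now the operator field $\pi\mapsto\pi(a)$ on the non-Hausdorff space $\wh G$. The difficulty is to say how the operators $\pi_k(a)$ are tied to the values of the field on the limit set of the sequence $(\pi_k)$, since these values act on unrelated Hilbert spaces. See \cite{LiRo96} for background on this problem.

Our approach is to ask for continuity on a Hausdorff space, namely the space of data from which the irreducible representations are induced, and to add one condition that comes from coarse geometry.

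Let us describe the result for an exponential group $G$. A functional $\ell\in\gf^*$ and a Puk\'anszky polarization $\pf$ at $\ell$ give a pair $y=(\pf,\ell|_\pf)$ and an irreducible representation $\pi_y$ on sections of a line bundle over $G/P$. These pairs lie in an affine Grassmannian. Their limits still define monomial representations, which may be reducible, and a bounded Borel field $\varphi$ on $\wh G$ acts in them through their direct integral decompositions. We prove that $\varphi$ is the Fourier transform of an element of $C^*(G)$ if and only if the following conditions hold.
\begin{itemize}
\item[(R)] As $g\to1$, both $\pi(g)\varphi(\pi)$ and $\varphi(\pi)\pi(g)$ tend to $\varphi(\pi)$, uniformly in $\pi$.
\item[(C)] The distribution kernel of $\varphi(\pi_y)$ depends continuously on $y$, limit pairs included.
\item[(L)] The part of $\varphi(\pi_y)$ that connects two distant subsets of $G/P$ has small norm, uniformly over the polarizations.
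\end{itemize}
For a vector group, (R) means vanishing at infinity, (C) means continuity, and (L) is void. The criterion involves no stratification of $\wh G$, and its proof does not use the description of the topology of $\wh G$ by coadjoint orbits \cite{LeLu94}. It keeps the same form for solvable groups of type~I, once the inducing characters are replaced by Fock representations. The method also gives a closed formula, \eqref{sigma} below, for the norm controls along an arbitrary sequence in $\wh G$ (Theorem~\ref{controls}).

Explicit descriptions of the range were obtained earlier by computations in particular classes of groups. These include the Heisenberg and threadlike groups \cite{LuTu11}, the nilpotent groups of dimension at most six \cite{LuRe15,ReLu14}, the two-step nilpotent groups \cite{GuLu16}, a seven-dimensional nilpotent group \cite{Ka24}, the exponential group $N_{6,28}$ \cite{ILL15}, and the Euclidean motion groups \cite{AEL11}. For all nilpotent groups, I.~Belti\c t\u a, D.~Belti\c t\u a and J.~Ludwig \cite{BBL17} described the range by a finite stratification of $\wh G$ and completely positive boundary maps. Those maps come from the Choi--Effros lifting theorem, so they are known to exist but are not identified. Corollary~\ref{nilp} replaces them by the maps \eqref{sigma}. Beyond the nilpotent case, finite composition series of $C^*(G)$ have been constructed for exponential groups \cite{Cu92}, and with trivial fields as subquotients for completely solvable groups \cite{BB24}. We know of no earlier description of the range that covers either class.

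Several ideas are borrowed. Limits of inducing subgroups go back to Fell \cite{Fe64}. They were used for nilpotent duals in \cite{Jo84} and for maximal hypoellipticity in \cite{HN85,Mo26}, and our continuous fields of Hilbert spaces appear in \cite{BB24}. Quasi-locality is due to Roe, and its relation to Roe algebras is the subject of \cite{SpTi19,SpZh20}. Lemma~\ref{loc} adapts the sparsification arguments of \cite{CTWY08,BNSWW13} to homogeneous spaces, and we use it as in the theory of limit operators \cite{SpWi17}. The minimal closed set in the proof of Proposition~\ref{SW} is the device of \cite{Ra84}.

The paper is organized as follows. Section~\ref{s2} fixes notation for operator fields, quasi-regular representations and inducing data. Section~\ref{s3} contains the abstract results, which hold for amenable groups: the description of the range (Theorem~\ref{main}) and the norm controls. Section~\ref{s4} applies them to solvable Lie groups. In Section~\ref{s5} the Heisenberg group shows that the three conditions are independent. Section~\ref{s6} treats groups with a cocompact solvable subgroup, among them all real linear algebraic groups. The appendix supplies the inducing data for non-exponential groups.

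\section{Preliminaries}\label{s2}

\subsection{Basic notation}

\begin{notation}
All groups are locally compact and second countable, and all representations are unitary and act on separable Hilbert spaces. Haar measures are left invariant, $|D|$ is the measure of a set $D$, and $\Delta_G$ is the modular function of $G$. We write $\|T\|_\ess$ for the distance from an operator $T$ to the compact operators.

Let $\Ac$ be a separable $C^*$-algebra of type~I. An \emph{operator field} on $\wh\Ac$ is a bounded family of operators $\varphi(\pi)\in\Bc(\Hc_\pi)$, indexed by representatives of the points of $\wh\Ac$. For $S\subseteq\wh\Ac$ we put $\|\varphi\|_S=\sup_{\pi\in S}\|\varphi(\pi)\|$, with $\|\varphi\|_\emptyset=0$. The Fourier transform of $a\in\Ac$ is the field $\hat a(\pi)=\pi(a)$, and $\Fc(\Ac)=\{\hat a\mid a\in\Ac\}$. The cluster set of a sequence $\bar\pi=(\pi_k)$ in $\wh\Ac$ is
$$L(\bar\pi)=\bigcap_n\overline{\{\pi_k\mid k\ge n\}}.$$
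For a representation $\rho$, the set of irreducible representations weakly contained in $\rho$ is denoted by $\supp\rho$.
\end{notation}

\begin{remark}\label{borel}
We choose the representatives so that they form a Borel field of representations. A Borel operator field $\varphi$ then acts in every representation $\rho\simeq\int^\oplus\pi\otimes1\,d\mu(\pi)$, by
$$\varphi(\rho)=\int^\oplus\varphi(\pi)\otimes1\,d\mu(\pi).$$
The Borel fields form the enveloping Borel $*$-algebra of $\Ac$ \cite[\S\S4.5, 6.3]{Pe79}, and this gives the following standard properties.
\begin{enumerate}[(i)]
\item $\varphi(\rho)\in\rho(\Ac)''$, $\|\varphi(\rho)\|\le\|\varphi\|_{\supp\rho}$, and $\hat a(\rho)=\rho(a)$.
\item If $V$ intertwines $\rho$ and $\rho'$, then $V\varphi(\rho)=\varphi(\rho')V$.
\item If $(\rho_t)$ is a Borel family of representations, then $t\mapsto\varphi(\rho_t)$ is Borel and $\varphi(\int^\oplus\rho_t\,dt)=\int^\oplus\varphi(\rho_t)\,dt$.
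\end{enumerate}
\end{remark}

\subsection{Quasi-regular representations}

Let $H$ be a group, and let $\Sigma(H)$ be the compact metrizable space of its closed subgroups, with the Chabauty topology. Fix $0\le\beta_0\in C_c(H)$ with $\beta_0(1)>0$, and normalize the Haar measure of each $\Gamma\in\Sigma(H)$ by $\int_\Gamma\beta_0=1$. Put $\delta_\Gamma=\Delta_\Gamma/\Delta_H$ on $\Gamma$, and
$$\xi^\Gamma(g)=\int_\Gamma\xi(g\gamma)\,d\gamma,\qquad
(\Theta_\Gamma\xi)(g)=\int_\Gamma\xi(g\gamma)\delta_\Gamma(\gamma)^{-1/2}\,d\gamma .$$
For $\xi\in C_c(H)$, both expressions are continuous in $(\Gamma,g)$, by \cite[Lemmas H.8, H.9]{Wi07}.

Choose a continuous function $c_\Gamma\ge0$ on $H$ with $(c_\Gamma)^\Gamma=1$. The quasi-regular representation $\lambda_\Gamma$ acts by left translations on the space $\Hc_\Gamma$ of measurable functions $v$ on $H$ such that
$$v(g\gamma)=\delta_\Gamma(\gamma)^{1/2}v(g)\quad(\gamma\in\Gamma),\qquad \|v\|^2=\int_Hc_\Gamma|v|^2<\infty .$$
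We identify subsets of $H/\Gamma$ with their preimages in $H$. Bounded Borel functions on $H/\Gamma$ act on $\Hc_\Gamma$ by multiplication. The space $\Theta_\Gamma C_c(H)$ is dense in $\Hc_\Gamma$, and for $w\ge0$ and $f,\xi\in C_c(H)$ one has
\begin{equation}\label{weil}
\int_Hw|v|^2=\|(w^\Gamma)^{1/2}v\|^2,\qquad
\langle v,\Theta_\Gamma\xi\rangle=\int_Hv\bar\xi,\qquad
\lambda_\Gamma(f)\Theta_\Gamma\xi=\Theta_\Gamma(f*\xi).
\end{equation}
For $x\in H$ write $\Gamma^x=x\Gamma x^{-1}$. A positive multiple of $v\mapsto v(\,\cdot\,x)$ is a unitary intertwining operator $R_x\colon\Hc_\Gamma\to\Hc_{\Gamma^x}$. It satisfies $R_x1_{Cx\Gamma}=1_{C\Gamma^x}R_x$ for every compact $C\subseteq H$.

\begin{definition}
Let $X\subseteq\Sigma(H)$. A bounded family of operators $T_\Gamma\in\Bc(\Hc_\Gamma)$, $\Gamma\in X$, is called
\begin{enumerate}[(i)]
\item \emph{uniformly $H$-continuous} if $\sup_\Gamma(\|\lambda_\Gamma(s)T_\Gamma-T_\Gamma\|+\|T_\Gamma\lambda_\Gamma(s)-T_\Gamma\|)\to0$ as $s\to1$ in $H$;
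\item \emph{weakly continuous} if $\Gamma\mapsto\langle T_\Gamma\Theta_\Gamma\xi,\Theta_\Gamma\eta\rangle$ is continuous on $X$ for all $\xi,\eta\in C_c(H)$;
\item \emph{uniformly quasi-local} if for every $\varepsilon>0$ there is a compact $K\subseteq H$ such that $\|1_UT_\Gamma1_V\|\le\varepsilon$ for all $\Gamma\in X$ and all compact $U,V\subseteq H/\Gamma$ with $U\cap KV=\emptyset$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{nec}
For $b\in C^*(H)$, the family $(\lambda_\Gamma(b))_{\Gamma\in\Sigma(H)}$ has these three properties, and $\Gamma\mapsto\|\lambda_\Gamma(b)\|$ is lower semicontinuous.
\end{lemma}

\begin{proof}
By \eqref{weil}, $\|\Theta_\Gamma\xi\|$ is continuous in $\Gamma$, hence bounded. So the three properties pass to uniform limits, and we may take $b\in C_c(H)$. Then (i) is the continuity of translations in $L^1(H)$, (ii) follows from \eqref{weil}, and (iii) holds with $K=\supp b$. The last assertion follows from (ii) and the density of $\Theta_\Gamma C_c(H)$.
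\end{proof}

\subsection{Inducing data}

For $d\ge0$, let $O_d$ be the group of unitary operators on the Fock space of $\CC^d$ generated by the scalars $t\in\TT$, the Weyl operators $\mathsf W(z)$ with $z\in\CC^d$, and the rotations $\mathsf U(u)$ with $u\in\TT^d$. It is a unimodular solvable Lie group, and $O_0=\TT$. With $\Omega$ the vacuum vector, put
$$\omega(o)=\langle o\Omega,\Omega\rangle,\qquad\text{so that}\quad\omega(t\mathsf W(z)\mathsf U(u))=te^{-|z|^2/2}.$$
Normalize the Haar measure by $\int|\omega|^2=1$. By the orthogonality relations, $\omega$ is a projection in $L^1(O_d)$, and $\omega*L^2(O_d)$ consists of the functions $o\mapsto\langle ov,\Omega\rangle$ with $v$ in the Fock space.

Let $G$ be a group and $H=G\times O_d$. For $\Gamma\in\Sigma(H)$, the projection $\Pi_\Gamma=\int\omega(o)\lambda_\Gamma(1,o)\,do$ commutes with $G$. We denote by $\pi_\Gamma$ the representation of $G$ on its range, which may be zero. Thus $\lambda_\Gamma(a\otimes\omega)=\pi_\Gamma(a)\oplus0$ for $a\in C^*(G)$.

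Suppose that $\Gamma$ is the graph of a continuous homomorphism $j\colon E\to O_d$, where $E$ is a closed subgroup of $G$. Then the range of $\Pi_\Gamma$ consists of the functions $(g,o)\mapsto\langle ov(g),\Omega\rangle$ with $v$ in the space of $\Ind_E^Gj$. Hence
\begin{equation}\label{graph}
\pi_\Gamma\simeq\Ind_E^Gj .
\end{equation}

\begin{definition}
A \emph{datum of rank $d$} is a pair $(E,j)$ as above for which $\Ind_E^Gj$ is irreducible. A \emph{system of data} for $G$ is a set of data of bounded rank such that
\begin{enumerate}[(i)]
\item every irreducible representation of $G$ is induced from one of these data;
\item for each $d$, the set $X_d^0$ of graphs of the data of rank $d$ is stable under conjugation in $G\times O_d$.
\end{enumerate}
We denote by $X_d$ the closure of $X^0_d$ in $\Sigma(G\times O_d)$.
\end{definition}

If $G$ is of type~I and $\varphi$ is a Borel field on $\wh G$, we put
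$$\varphi_\Gamma=\varphi(\pi_\Gamma)\oplus0\in\Bc(\Hc_\Gamma).$$
By Remark~\ref{borel}, $\varphi_{\Gamma^x}=R_x\varphi_\Gamma R_x^*$.

\begin{lemma}\label{cluster}
If $\Gamma_k\in X_d^0$ and $\Gamma_k\to\Gamma$, then $\supp\pi_\Gamma$ is contained in the cluster set of the sequence $(\pi_{\Gamma_k})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{nec}, $\|\pi_\Gamma(a)\|\le\sup_{k\ge n}\|\pi_{\Gamma_k}(a)\|$ for all $a\in C^*(G)$ and all $n$.
\end{proof}

\section{Boundary behavior of quasi-local operator fields}\label{s3}

We first show that two norm inequalities characterize the Fourier transforms for a $C^*$-algebra of type~I. We then derive these inequalities from conditions (R), (C) and (L).

\subsection{A theorem of Stone--Weierstrass type}

\begin{proposition}\label{SW}
Let $\Ac$ be a separable $C^*$-algebra of type~I, and let $\mathcal V\supseteq\Fc(\Ac)$ be a linear space of operator fields on $\wh\Ac$. Assume that every $\psi\in\mathcal V$ satisfies
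\begin{align}
\limsup_k\|\psi(\pi_k)\|&\le\|\psi\|_{L(\bar\pi)}&&\text{for every sequence $\bar\pi=(\pi_k)$ in $\wh\Ac$,}\label{P1}\\
\|\psi(\pi)\|_\ess&\le\|\psi\|_{\overline{\{\pi\}}\setminus\{\pi\}}&&\text{for every $\pi\in\wh\Ac$.}\label{P2}
\end{align}
Then $\mathcal V=\Fc(\Ac)$.
\end{proposition}

\begin{proof}
Fix $\varphi\in\mathcal V$. For closed $S\subseteq\wh\Ac$ put $D(S)=\inf_{a\in\Ac}\|\varphi-\hat a\|_S$. Since $\Fc(\Ac)$ is uniformly closed, it suffices to reach a contradiction from $\delta:=D(\wh\Ac)>0$.

Consider a chain of closed sets on each of which $D\ge\delta$. As $\wh\Ac$ is second countable, the intersection $S$ of the chain is the intersection of a decreasing sequence $(S_k)$ of its members. Given $a\in\Ac$, choose $\pi_k\in S_k$ with $\|(\varphi-\hat a)(\pi_k)\|>\delta-1/k$. Then $L(\bar\pi)\subseteq S$, so \eqref{P1} gives $\|\varphi-\hat a\|_S\ge\delta$. By Zorn's lemma there is therefore a minimal closed set $S$ with $D(S)\ge\delta$, and $S\ne\emptyset$.

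The quotient of $\Ac$ with spectrum $S$ has a nonzero ideal $\Ic$ with continuous trace \cite[\S\S4.4, 4.5]{Dix64}. Its spectrum $U$ is open in $S$, locally compact and metrizable, and $\pi(\Ic)$ is the algebra of compact operators for $\pi\in U$. We regard elements of $\Ic$ as fields on $S$ that vanish off $U$. By minimality there are $a\in\Ac$ and $\delta'<\delta$ such that $\psi=\varphi-\hat a$ satisfies $\|\psi\|_{S\setminus U}<\delta'$. By \eqref{P1}, every sequence in $\{\pi\in U\mid\|\psi(\pi)\|\ge\delta'\}$ has a cluster point in $U$. Hence the closure $C$ of this set in $U$ is compact.

Let $\pi\in U$. Then $\overline{\{\pi\}}\setminus\{\pi\}\subseteq S\setminus U$, so by \eqref{P2} there is $b_\pi\in\Ic$ with $\|\psi(\pi)-\pi(b_\pi)\|<\delta'$. A sequence that converges to $\pi$ in $U$ has its cluster set in $\{\pi\}\cup(S\setminus U)$. Applying \eqref{P1} to $\psi$ minus the Fourier transform of a lift of $b_\pi$, we obtain an open neighborhood $U_\pi\subseteq U$ of $\pi$ on which $\|\psi-\hat b_\pi\|<\delta'$.

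Cover $C$ by $U_{\pi_1},\dots,U_{\pi_n}$. Choose $0\le h_i\in C_c(U_{\pi_i})$ with $\sum h_i\le1$ on $U$ and $\sum h_i=1$ on $C$. Then $b=\sum h_ib_{\pi_i}$ belongs to $\Ic$, and on $U$ we have
$$\psi-\hat b=\sum_ih_i(\psi-\hat b_{\pi_i})+\Bigl(1-\sum_ih_i\Bigr)\psi .$$
It follows that $\|\psi-\hat b\|_S\le\delta'$, which contradicts $D(S)\ge\delta$.
\end{proof}

\subsection{Localization of operator norms}

Let $H$ be a group and $\Gamma\in\Sigma(H)$. For compact $F\subseteq H$ define
$$q_F(g\Gamma,x)=\int_\Gamma1_F(g\gamma x^{-1})\,d\gamma,\qquad dm_\Gamma(x)=c_\Gamma(x)\Delta_H(x)^{-1}\,dx .$$
The function $q_F(\cdot,x)$ on $H/\Gamma$ vanishes outside $Fx\Gamma$. For $z\in H/\Gamma$ and $s\in H$,
\begin{equation}\label{q}
q_F(s^{-1}z,x)=q_{sF}(z,x),\qquad\int_Hq_F(z,x)\,dm_\Gamma(x)=|F| .
\end{equation}
For the second identity, replace $x$ by $x\gamma$ and use $(c_\Gamma)^\Gamma=1$. This turns the integral into $\int1_F(gx^{-1})\Delta_H(x)^{-1}dx=|F|$.

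\begin{lemma}\label{loc}
Let $H$ be amenable, let $K=K^{-1}$ be a compact subset containing $1$, and let $\varepsilon>0$. There is a compact set $C\subseteq H$ with the following property. If $\Gamma\in\Sigma(H)$, and $T\in\Bc(\Hc_\Gamma)$ satisfies $\|1_UT1_V\|\le\varepsilon$ for all compact $U,V$ with $U\cap KV=\emptyset$, then
$$\|T\|\le\sup_{x\in H}\|1_{Cx\Gamma}T1_{Cx\Gamma}\|+4\varepsilon+2\sqrt\varepsilon\,\|T\| .$$
\end{lemma}

\begin{proof}
By \cite{EG67} there is a compact $F\subseteq H$ with $|KF|<(1+\varepsilon)|F|$. Put $C=KF$.

Let $\nu\ne0$ be a finite Borel measure on $H/\Gamma$. For $x\in H$ and $h>0$ consider
$$Z^-_{x,h}=\{q_F(\cdot,x)\ge h\},\qquad Z^+_{x,h}=\{q_C(\cdot,x)\ge h\}.$$
By \eqref{q}, $KZ^-_{x,h}\subseteq Z^+_{x,h}\subseteq Cx\Gamma$. Also by \eqref{q}, the integrals of $\nu(Z^-_{x,h})$ and $\nu(Z^+_{x,h})$ with respect to $dh\,dm_\Gamma(x)$ are $|F|\,\nu(H/\Gamma)$ and $|C|\,\nu(H/\Gamma)$. Hence $\nu(Z^+_{x,h})<(1+\varepsilon)\nu(Z^-_{x,h})$ for some $(x,h)$. Apply this to the restriction of $\nu$ to a Borel set $Y$ with $\nu(Y)>0$. By inner regularity we obtain a compact set $Z\subseteq Y$, contained in some $Cx\Gamma$, such that
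\begin{equation}\label{ula}
\nu(KZ\cap Y)<(1+\varepsilon)\nu(Z).
\end{equation}

Now choose sets $Z_\alpha$ by transfinite recursion. At stage $\alpha$ use \eqref{ula} with $Y$ equal to the complement of $\bigcup_{\alpha'<\alpha}KZ_{\alpha'}$, as long as this complement has positive measure. The $Z_\alpha$ are disjoint and have positive measure, so the process stops at a countable stage. Summing \eqref{ula} gives $\nu(H/\Gamma)<(1+\varepsilon)\sum_\alpha\nu(Z_\alpha)$. Thus finitely many of these sets, say $Z_1,\dots,Z_n$, have a union $Z$ whose complement has measure at most $\varepsilon\,\nu(H/\Gamma)$. Since $K=K^{-1}$, we have $Z_i\cap KZ_j=\emptyset$ for $i\ne j$.

Given unit vectors $v,w\in\Hc_\Gamma$, take $\nu(Y)=\|1_Yv\|^2+\|1_Yw\|^2$. Then
$$|\langle Tv,w\rangle-\langle1_ZT1_Zv,w\rangle|\le\|T\|\,(\|v-1_Zv\|+\|w-1_Zw\|)\le2\sqrt\varepsilon\,\|T\| .$$
For $I\subseteq\{1,\dots,n\}$ put $Z_I=\bigcup_{i\in I}Z_i$. Each operator $1_{Z_I}T1_{Z\setminus Z_I}$ has norm at most $\varepsilon$, and their average over all $I$ is $\frac14\sum_{i\ne j}1_{Z_i}T1_{Z_j}$. Therefore $\|1_ZT1_Z\|\le\max_i\|1_{Z_i}T1_{Z_i}\|+4\varepsilon$, and the assertion follows.
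\end{proof}

The local pieces in Lemma~\ref{loc} act on varying Hilbert spaces. To compare them, we move them to $L^2(H)$. Given a compact $C\subseteq H$, choose $0\le\beta\in C_c(H)$ with $\beta\ge\|\beta_0\|_\infty$ on $C\cdot\supp\beta_0$. Then $\beta^\Gamma\ge1$ on $C\Gamma$ for every $\Gamma$. Define
\begin{equation}\label{W}
w_\Gamma=\Bigl(\frac{\beta}{\max(1,\beta^\Gamma)}\Bigr)^{1/2},\qquad W_\Gamma\colon\Hc_\Gamma\to L^2(H),\quad W_\Gamma v=w_\Gamma v .
\end{equation}
By \eqref{weil}, $W_\Gamma^*W_\Gamma$ is multiplication by $\min(1,\beta^\Gamma)$. Hence $W_\Gamma^*W_\Gamma1_{C\Gamma}=1_{C\Gamma}$, and
\begin{equation}\label{sandwich}
\|1_{C\Gamma}T1_{C\Gamma}\|\le\|W_\Gamma TW_\Gamma^*\|\le\|T\|\qquad(T\in\Bc(\Hc_\Gamma)).
\end{equation}

\begin{lemma}\label{window}
Let $(T_\Gamma)_{\Gamma\in X}$ be uniformly $H$-continuous and weakly continuous. Then $\Gamma\mapsto W_\Gamma T_\Gamma W_\Gamma^*$ is norm continuous on $X$. Moreover $1_DT_\Gamma$ and $T_\Gamma1_D$ are compact operators for every compact $D\subseteq H/\Gamma$.
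\end{lemma}

\begin{proof}
For $f\in C_c(H)$ put $f_g(s)=\overline{f(gs^{-1})}\Delta_H(s)^{-1}$. By \eqref{weil}, $(\lambda_\Gamma(f)v)(g)=\langle v,\Theta_\Gamma f_g\rangle$. The norms $\|\Theta_\Gamma f_g\|$ are bounded for $\Gamma\in\Sigma(H)$ and $g\in\supp\beta$. So $W_\Gamma\lambda_\Gamma(f)$ is a Hilbert--Schmidt operator, and $W_\Gamma\lambda_\Gamma(f)T_\Gamma\lambda_\Gamma(f)^*W_\Gamma^*$ has the integral kernel
$$w_\Gamma(g)\,w_\Gamma(g')\,\langle T_\Gamma\Theta_\Gamma f_{g'},\Theta_\Gamma f_g\rangle .$$
These kernels are uniformly bounded and have a common compact support. For fixed $(g,g')$ they are continuous in $\Gamma$. By dominated convergence, the operators are continuous in $\Gamma$ for the Hilbert--Schmidt norm.

As $f$ runs through an approximate identity, $\lambda_\Gamma(f)T_\Gamma\lambda_\Gamma(f)^*$ tends to $T_\Gamma$ uniformly in $\Gamma$. This proves the first assertion. For the second, choose $C$ with $D\subseteq C\Gamma$ and note that $1_D\lambda_\Gamma(f)=1_DW_\Gamma^*W_\Gamma\lambda_\Gamma(f)$ is compact.
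\end{proof}

\subsection{The range of the Fourier transform}

\begin{theorem}\label{main}
Let $G$ be an amenable group of type~I with a system of data. A Borel operator field $\varphi$ on $\wh G$ belongs to $\Fc(C^*(G))$ if and only if it satisfies the following conditions.
\begin{itemize}
\item[(R)] $\sup_{\pi}\bigl(\|\pi(g)\varphi(\pi)-\varphi(\pi)\|+\|\varphi(\pi)\pi(g)-\varphi(\pi)\|\bigr)\to0$ as $g\to1$ in $G$.
\item[(C)] For each $d$, the family $(\varphi_\Gamma)_{\Gamma\in X_d}$ is weakly continuous.
\item[(L)] For each $d$, the family $(\varphi_\Gamma)_{\Gamma\in X^0_d}$ is uniformly quasi-local.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal V$ be the linear space of Borel fields that satisfy (R), (C) and (L). Fourier transforms satisfy (R) by continuity of translations in $L^1(G)$, and they satisfy (C) and (L) by Lemma~\ref{nec} with $b=a\otimes\omega$. By Proposition~\ref{SW}, it remains to prove \eqref{P1} and \eqref{P2} for $\varphi\in\mathcal V$.

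Fix $d$ and $\kappa>0$, and put $H=G\times O_d$, which is amenable. The family $(\varphi_\Gamma)_{\Gamma\in X_d}$ is uniformly $H$-continuous. In the variable of $G$ this follows from (R) and Remark~\ref{borel}(i). In the variable of $O_d$ it follows from $\varphi_\Gamma=\Pi_\Gamma\varphi_\Gamma\Pi_\Gamma$ and $\omega\in L^1(O_d)$. By (L) and Lemma~\ref{loc}, there is a compact $C\subseteq H$ such that
\begin{equation}\label{A}
\|1_Y\varphi_\Gamma1_Y\|<\sup_{x\in H}\|1_{Y\cap Cx\Gamma}\,\varphi_\Gamma\,1_{Y\cap Cx\Gamma}\|+\kappa
\end{equation}
for all $\Gamma\in X_d^0$ and all Borel sets $Y\subseteq H/\Gamma$. Suppose that $\Gamma_k\in X_d^0$, $x_k\in H$ and $\Gamma_k^{x_k}\to\Gamma'$. Conjugating by $R_{x_k}$ and using \eqref{sandwich}, (C) and Lemma~\ref{window}, we get
\begin{equation}\label{B}
\limsup_k\|1_{Cx_k\Gamma_k}\,\varphi_{\Gamma_k}\,1_{Cx_k\Gamma_k}\|\le\|W_{\Gamma'}\varphi_{\Gamma'}W_{\Gamma'}^*\|\le\|\varphi\|_{\supp\pi_{\Gamma'}} .
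\end{equation}

We prove \eqref{P1}. Passing to a subsequence can only shrink the cluster set. So we may assume that $\|\varphi(\pi_k)\|$ converges and that $\pi_k\simeq\pi_{\Gamma_k}$ with $\Gamma_k\in X_d^0$ for one value of $d$. By \eqref{A}, choose $x_k$ with
$$\|\varphi(\pi_k)\|<\|1_{Cx_k\Gamma_k}\,\varphi_{\Gamma_k}\,1_{Cx_k\Gamma_k}\|+\kappa .$$
A subsequence of $(\Gamma_k^{x_k})$ converges to some $\Gamma'\in X_d$. By \eqref{B} and Lemma~\ref{cluster}, $\lim\|\varphi(\pi_k)\|\le\|\varphi\|_{L(\bar\pi)}+\kappa$. As $\kappa$ is arbitrary, \eqref{P1} follows.

We prove \eqref{P2}. Let $\pi\simeq\pi_\Gamma$ with $\Gamma\in X_d^0$. We may assume $\|\varphi(\pi)\|_\ess>\kappa$. Let $(D_k)$ be an increasing sequence of compact subsets of $H/\Gamma$ whose interiors cover $H/\Gamma$, and let $Y_k$ be the complement of $D_k$. By Lemma~\ref{window}, $\varphi_\Gamma-1_{Y_k}\varphi_\Gamma1_{Y_k}$ is compact. Hence \eqref{A} gives $x_k\in H$ with
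$$\|\varphi(\pi)\|_\ess<\|1_{Y_k\cap Cx_k\Gamma}\,\varphi_\Gamma\,1_{Y_k\cap Cx_k\Gamma}\|+\kappa .$$
In particular $Cx_k\Gamma$ meets $Y_k$, so $x_k\Gamma\to\infty$ in $H/\Gamma$. Along a subsequence $\Gamma^{x_k}\to\Gamma'$. Then \eqref{B} gives $\|\varphi(\pi)\|_\ess\le\|\varphi\|_{\supp\pi_{\Gamma'}}+\kappa$, and $\supp\pi_{\Gamma'}\subseteq\overline{\{\pi\}}$ by Lemma~\ref{cluster}.

It remains to see that $\pi\notin\supp\pi_{\Gamma'}$. As $G$ is of type~I, there is $a\in C^*(G)$ for which $\pi(a)$ is compact and nonzero. Then $\lambda_\Gamma(a\otimes\omega)$ is compact. For $\xi\in C_c(H)$, the vectors $\xi_k=R_{x_k}^*\Theta_{\Gamma^{x_k}}\xi$ are bounded and supported in $(\supp\xi)x_k\Gamma$, so they tend weakly to $0$. By Lemma~\ref{nec},
$$\langle\lambda_{\Gamma'}(a\otimes\omega)\Theta_{\Gamma'}\xi,\Theta_{\Gamma'}\xi\rangle=\lim_k\langle\lambda_\Gamma(a\otimes\omega)\xi_k,\xi_k\rangle=0 .$$
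Thus $\pi_{\Gamma'}(a)=0$ while $\pi(a)\ne0$. This proves \eqref{P2}.
\end{proof}

\subsection{Explicit norm controls}

Keep the hypotheses of Theorem~\ref{main}, fix $d$, and put $H=G\times O_d$. For a closed set $S\subseteq\wh G$, let $\Ac_S$ be the quotient of $C^*(G)$ with spectrum $S$, and put
$$X(S)=\{\Gamma\in X_d\cup\{H\}\mid\supp\pi_\Gamma\subseteq S\}.$$
This set is closed by Lemma~\ref{nec}. It is nonempty because $\pi_H=0$. Fix a metric on $\Sigma(H)$ and a Borel map $r\colon\Sigma(H)\to X(S)$ that sends each subgroup to a nearest point of $X(S)$.

Let $F\subseteq H$ be compact with $|F|>0$, and define the operators \eqref{W} with $C=F$. For $\Gamma\in X^0_d$ and $x\in H$ put
$$u_x=\bigl(q_F(\cdot,x)/|F|\bigr)^{1/2},\qquad J_x=W_{r(\Gamma^x)}^*\,W_{\Gamma^x}R_x\,u_x\colon\Hc_\Gamma\to\Hc_{r(\Gamma^x)} .$$
We define, as a weak integral,
\begin{equation}\label{sigma}
\sigma_{\Gamma,F}(a)=\Pi_\Gamma\Bigl(\int_HJ_x^*\,\bigl(\pi_{r(\Gamma^x)}(a)\oplus0\bigr)\,J_x\,dm_\Gamma(x)\Bigr)\Pi_\Gamma .
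\end{equation}
This operator on the space of $\pi_\Gamma$ depends only on the image of $a$ in $\Ac_S$, that is, on $\hat a|_S$. By \eqref{q} we have $\int u_x^2\,dm_\Gamma(x)=1$. So $\sigma_{\Gamma,F}$ is a completely positive contraction on $\Ac_S$.

\begin{theorem}\label{controls}
For $f\in L^1(G)$ put $b=f\otimes\omega$ and $\Phi_b(\Gamma)=W_\Gamma\lambda_\Gamma(b)W_\Gamma^*$. Then, for $\Gamma\in X^0_d$,
\begin{equation}\label{error}
\|\pi_\Gamma(f)-\sigma_{\Gamma,F}(f)\|\le\int_H|b(s)|\frac{|F\setminus sF|}{|F|}\,ds+\sup_{x\in H}\|\Phi_b(\Gamma^x)-\Phi_b(r(\Gamma^x))\| .
\end{equation}
Let $(\Gamma_k)$ be a sequence in $X_d^0$ such that the cluster set of $(\pi_{\Gamma_k})$ is contained in $S$, and let $(F_n)$ be a F\o lner sequence of compact subsets of $H$. If $n_k\to\infty$ slowly enough, then $\sigma_k=\sigma_{\Gamma_k,F_{n_k}}$ satisfies
\begin{equation}\label{limit}
(\forall a\in C^*(G))\qquad\lim_k\|\pi_{\Gamma_k}(a)-\sigma_k(\hat a|_S)\|=0 .
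\end{equation}
\end{theorem}

\begin{proof}
For $s\in H$, the operator $\int u_x\lambda_\Gamma(s)u_x\,dm_\Gamma(x)$ is $\lambda_\Gamma(s)$ multiplied on the left by the function $z\mapsto\int u_x(z)u_x(s^{-1}z)\,dm_\Gamma(x)$. This function is at most $1$. It is at least $|F\cap sF|/|F|$, by \eqref{q} and the inequality $(q_Fq_{sF})^{1/2}\ge q_{F\cap sF}$. So the first term in \eqref{error} bounds the norm of $\lambda_\Gamma(b)-\int u_x\lambda_\Gamma(b)u_x\,dm_\Gamma(x)$.

Put $I_x=W_{\Gamma^x}R_xu_x$. Since $u_x$ is supported in $Fx\Gamma$, we have $I_x^*I_x=u_x^2$ and
$$u_x\lambda_\Gamma(b)u_x=I_x^*\Phi_b(\Gamma^x)I_x,\qquad J_x^*\lambda_{r(\Gamma^x)}(b)J_x=I_x^*\Phi_b(r(\Gamma^x))I_x .$$
Subtracting, integrating and compressing by $\Pi_\Gamma$, we obtain \eqref{error}.

For the sequence $(\Gamma_k)$, every limit of a subsequence of conjugates $\Gamma_k^{x_k}$ lies in $X(S)$, by Lemma~\ref{cluster}. Hence $\sup_x\dist(\Gamma_k^x,X(S))\to0$. By Lemmas \ref{nec} and~\ref{window}, $\Phi_b$ is uniformly continuous on the compact space $\Sigma(H)$. So for fixed $F=F_n$, the second term in \eqref{error} tends to $0$ as $k\to\infty$. The first term does not depend on $k$, and it tends to $0$ as $n\to\infty$. A diagonal argument gives \eqref{limit} on a countable dense subset of $L^1(G)$. It extends to $C^*(G)$ because all the maps involved are contractions.
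\end{proof}

\section{Application to $C^*$-algebras of solvable Lie groups}\label{s4}

\subsection{Exponential Lie groups}

Let $G$ be an exponential Lie group with Lie algebra $\gf$. It is amenable and of type~I. A \emph{subordinate pair} $y=(\pf,\chi)$ consists of a subalgebra $\pf\subseteq\gf$ and a functional $\chi\in\pf^*$ that vanishes on $[\pf,\pf]$. We identify $y$ with the affine subspace
$$A_y=\{\ell\in\gf^*\mid\ell|_\pf=\chi\},$$
and we give the set of subordinate pairs the topology of the affine Grassmannian. Put $P=\exp\pf$ and $\pi_y=\Ind_P^G(e^{i\chi\circ\log})$. With Haar measures normalized as in Section~\ref{s2}, every $\xi\in C_c(G)$ gives a vector in the space of $\pi_y$:
$$(\Theta_y\xi)(g)=\int_P\xi(gh)\,e^{i\chi(\log h)}\,\delta_P(h)^{-1/2}\,dh .$$

We call $y$ \emph{polarizing} if $P$ acts transitively on $A_y$. This means that $\pf$ is a Puk\'anszky polarization at the points of $A_y$. In that case $\pi_y$ is the irreducible representation attached to the coadjoint orbit that contains $A_y$. Every orbit contains such an $A_y$, and every irreducible representation arises in this way \cite[Ch.~VI]{Be72}.

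Fix any $G$-invariant set $Y$ of polarizing pairs in which every coadjoint orbit is represented, and let $\overline Y$ be its closure. For nilpotent $G$ one may take the Vergne polarizations defined by a fixed Jordan--H\"older sequence.

\begin{theorem}\label{expo}
Let $G$ be an exponential Lie group. A Borel operator field $\varphi$ on $\wh G$ is the Fourier transform of an element of $C^*(G)$ if and only if it satisfies the following conditions.
\begin{itemize}
\item[(R)] $\sup_{\pi}\bigl(\|\pi(g)\varphi(\pi)-\varphi(\pi)\|+\|\varphi(\pi)\pi(g)-\varphi(\pi)\|\bigr)\to0$ as $g\to1$.
\item[(C)] For all $\xi,\eta\in C_c(G)$, the function $y\mapsto\langle\varphi(\pi_y)\Theta_y\xi,\Theta_y\eta\rangle$ is continuous on $\overline Y$.
\item[(L)] For every $\varepsilon>0$ there is a compact $K\subseteq G$ such that $\|1_U\varphi(\pi_y)1_V\|\le\varepsilon$ for all $y\in Y$ and all compact $U,V\subseteq G/P$ with $U\cap KV=\emptyset$.
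\end{itemize}
\end{theorem}

\begin{proof}
The set $Y$ defines a system of data of rank $0$. We compare the present conditions with those of Theorem~\ref{main}. Here $H=G\times\TT$ and $\omega(t)=t$, and we take $\beta_0$ independent of $t$.

For a subordinate pair $y$, let $\Gamma_y$ be the graph of $e^{i\chi\circ\log}$. Sending $v$ to the function $(g,t)\mapsto tv(g)$ identifies $\pi_y$ with $\pi_{\Gamma_y}$. For $\zeta\in C_c(H)$, it identifies $\Pi_{\Gamma_y}\Theta_{\Gamma_y}\zeta$ with $\Theta_y\xi$, where $\xi(g)=\int_\TT\zeta(g,t)\bar t\,dt$. The map $H/\Gamma_y\to G/P$ is a principal $\TT$-bundle. In the definition of quasi-locality we may use compact sets of the form $K\times\TT$, and then enlarge $U$ and $V$ to their $\TT$-saturations. So the two forms of (L) agree.

The map $y\mapsto\Gamma_y$ is injective and continuous, because $\exp$ is a diffeomorphism. Suppose that $y_k=(\pf_k,\chi_k)$ leaves every compact set. Then there are $T_k\in\pf_k$ with $T_k\to0$ and $\chi_k(T_k)=1$ for large $k$. The points $(\exp sT_k,e^{is})\in\Gamma_{y_k}$ tend to $(1,e^{is})$, so every cluster point of $(\Gamma_{y_k})$ contains $\TT$. Consequently $y\mapsto\Gamma_y$ is a homeomorphism from $\overline Y$ onto the open subset of $X_0$ formed by the subgroups that do not contain $\TT$.

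If $\Gamma\supseteq\TT$, then $\Pi_\Gamma=0$ and $\varphi_\Gamma=0$. For $\Gamma_k\to\Gamma$, Lemma~\ref{nec} gives
$$\|\Pi_{\Gamma_k}\Theta_{\Gamma_k}\zeta\|^2=\langle\Theta_{\Gamma_k}\zeta',\Theta_{\Gamma_k}\zeta\rangle\to\|\Pi_\Gamma\Theta_\Gamma\zeta\|^2=0,$$
where $\zeta'$ is the convolution of $\zeta$ with $\omega$ in the variable $t$. So weak continuity at such a point $\Gamma$ is automatic, and the two forms of (C) agree.
\end{proof}

\begin{remark}
The representations $\pi_y$ with $y\in\overline Y\setminus Y$ are known in terms of orbits. By \cite{Fu90}, the spectral measure class of $\pi_y$ is the image of the Lebesgue measure class of $A_y$ under the Kirillov--Bernat map. For nilpotent $G$, explicit intertwining operators are given in \cite{BaLu99}. So $\varphi(\pi_y)$ is assembled from the values of $\varphi$ on the orbits that meet $A_y$.

Formula \eqref{sigma} has a similar reading. The orbit of $\pi$ is swept out by the translates of a Lagrangian affine subspace $A_y$. Each translate is replaced by a nearest affine subspace lying over $S$, or is discarded if it is far out. The resulting operators are patched together with the partition of unity $(u_x^2)$.
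\end{remark}

\subsection{Nilpotent Lie groups}

Let $G$ be connected, simply connected and nilpotent. By \cite[Sect.~4]{BBL17}, $\wh G$ is a disjoint union of locally compact Hausdorff subsets $U_1,\dots,U_n$ such that each $S_j=U_{j+1}\cup\dots\cup U_n$ is closed. The representations in $U_j$ can be realized on one Hilbert space $\Hc_j$ so that all Fourier transforms are norm continuous and compact-valued on $U_j$. In this realization, the subquotient with spectrum $U_j$ is $C_0(U_j,\Kc(\Hc_j))$.

If a sequence $(\pi_k)$ in $U_j$ leaves every compact subset of $U_j$, then its cluster set lies in $S_j$. Theorem~\ref{controls} attaches to it maps $\sigma_k$ on $\Ac_{S_j}$, which we transport to $\Hc_j$.

\begin{corollary}\label{nilp}
An operator field $\varphi$ belongs to $\Fc(C^*(G))$ if and only if the following holds successively for $j=n,\dots,1$: the field $\varphi$ is norm continuous and compact-valued on $U_j$, and
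$$\|\varphi(\pi_k)-\sigma_k(\varphi|_{S_j})\|\to0$$
for every sequence $(\pi_k)$ in $U_j$ that leaves every compact subset of $U_j$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{limit}. Conversely, assume inductively that $\varphi=\hat a$ on $S_j$, so that the condition for the index $j$ makes sense. This is trivially true for $S_n=\emptyset$. By \eqref{limit}, the restriction of $\varphi-\hat a$ to $U_j$ lies in $C_0(U_j,\Kc(\Hc_j))$. Hence $\varphi$ agrees with a Fourier transform on $U_j\cup S_j$.
\end{proof}

\subsection{Solvable Lie groups of type I}

\begin{theorem}\label{solv}
Every connected solvable Lie group $G$ of type~I has a system of data of rank at most $\frac12\dim G$. For any such system, $\Fc(C^*(G))$ is the set of Borel operator fields on $\wh G$ that satisfy conditions {\rm(R)}, {\rm(C)} and {\rm(L)} of Theorem~\ref{main}, and the norm controls \eqref{sigma} satisfy \eqref{limit}.
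\end{theorem}

\begin{proof}
For a group of type~I, irreducible representations with the same kernel are equivalent. So the set of all data of rank at most $\frac12\dim G$ is a system, by Proposition~\ref{data}. Since $G$ is amenable, Theorems \ref{main} and~\ref{controls} apply.
\end{proof}

\section{Independence of the conditions via the Heisenberg group}\label{s5}

Let $G=\RR^3$ with the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$. The representations induced from the characters of $P=\{x=0\}$ act on $L^2(\RR)$ by
$$(\pi_{\lambda,b}(x,y,z)v)(t)=e^{i(\lambda z+(b+\lambda t)y)}v(t+x).$$
Let $Y$ consist of the corresponding pairs with $\lambda\ne0$, together with the characters $\chi_{a,b}(x,y,z)=e^{i(ax+by)}$ of $G$. The closure $\overline Y$ adds the pairs with $\lambda=0$. The operator $\varphi(\pi_{0,b})$ is the Fourier multiplier with symbol $a\mapsto\varphi(\chi_{a,b})$.

Condition (C) says that $\varphi$ is continuous on the characters and that $(\lambda,b)\mapsto\varphi(\pi_{\lambda,b})$ is continuous on $\RR^2$ for the weak operator topology. Condition (L) says that $\|1_U\varphi(\pi_{\lambda,0})1_V\|\to0$ as $\dist(U,V)\to\infty$, uniformly in $\lambda\ne0$.

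\begin{proposition}
For the Heisenberg group, no two of the conditions {\rm(R)}, {\rm(C)}, {\rm(L)} imply the third.
\end{proposition}

\begin{proof}
The identity field satisfies (C) and (L), but not (R). The characteristic function of the trivial representation satisfies (R) and (L), but not (C).

Finally, let $v_\lambda$ be the unit vector proportional to $e^{-|\lambda|t^2/2}$. Define
$$\varphi(\pi_{\lambda,0})=\max(1-|\lambda|,0)\,\langle\,\cdot\,,v_\lambda\rangle v_\lambda\quad(\lambda\ne0),\qquad\varphi(\chi_{a,b})=0 .$$
The norms of $v_\lambda'$, $\lambda tv_\lambda$ and $\lambda v_\lambda$ are bounded for $|\lambda|\le1$, which gives (R). The operator $\varphi(\pi_{\lambda,b})$ is obtained from $\varphi(\pi_{\lambda,0})$ by translating $v_\lambda$ through $b/\lambda$. Since $\|v_\lambda\|_\infty\to0$ as $\lambda\to0$, condition (C) holds. But for each $R>0$, the norm of $1_{(-\infty,-R]}\varphi(\pi_{\lambda,0})1_{[R,\infty)}$ tends to $\frac12$ as $\lambda\to0$. So (L) fails.
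\end{proof}

\section{On the reduced $C^*$-algebras of real algebraic groups}\label{s6}

Let $G$ be a group with a closed cocompact subgroup $B$ that is a connected solvable Lie group of type~I. We recall Rieffel's construction \cite[App.~C]{RW98}. For $\xi\in C_c(G)$ and a representation $\rho$ of $B$, the formula
$$(V_\xi v)(g)=\int_B\xi(gs)\,\delta_B(s)^{-1/2}\rho(s)v\,ds$$
defines an operator from the space of $\rho$ to that of $\Ind_B^G\rho$. Its norm is bounded independently of $\rho$, and $\sup_\rho\|V_\xi\|$ is continuous in $\xi$ for the inductive limit topology.

The algebra $\Kc=C(G/B)\rtimes G$ is Morita equivalent to $C^*(B)$, and its representations are the representations $c\mapsto c_\rho$ on the spaces of the $\Ind_B^G\rho$. The families $(V_\xi V_\eta^*)_\rho$ span a dense subspace of $\Kc$, and $(V_\xi\rho(a)V_\eta^*)_\rho$ belongs to $\Kc$ for $a\in C^*(B)$. Since $G/B$ is compact, $C^*(G)$ maps into $\Kc$. Since $B$ is amenable, the image is $C^*_r(G)$. In particular $C^*_r(G)$ is of type~I. We denote its spectrum by $\wh G_r$.

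Fix a system of data for $B$, and regard its sets $X_d^0\subseteq X_d$ as subsets of $\Sigma(G\times O_d)$. We use a superscript $B$ for objects formed with $B\times O_d$ in place of $G\times O_d$. By induction in stages, $\pi_\Gamma=\Ind_B^G\pi^B_\Gamma$ for $\Gamma\in X_d$. So $\varphi_\Gamma$ is defined for every Borel field $\varphi$ on $\wh G_r$.

\begin{theorem}\label{cocompact}
In this setting, a Borel operator field $\varphi$ on $\wh G_r$ belongs to $\Fc(C_r^*(G))$ if and only if it satisfies {\rm(R)} on $\wh G_r$, the families $(\varphi_\Gamma)_{\Gamma\in X_d}$ are weakly continuous, and the families $(\varphi_\Gamma)_{\Gamma\in X^0_d}$ are uniformly quasi-local.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{nec} as before. Conversely, let $\varphi$ satisfy the three conditions. For $\xi,\eta\in C_c(G)$ put
$$\psi(\rho)=V_\eta^*\,\varphi(\Ind_B^G\rho)\,V_\xi .$$
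Induction and the operators $V_\xi$ commute with direct integrals. So, by Remark~\ref{borel}(iii), this formula defines a Borel field $\psi$ on $\wh B$, and it remains valid for all representations $\rho$ of $B$. We check that $\psi$ satisfies the conditions of Theorem~\ref{main}.

For $s\in B$ we have $V_\xi\rho(s)=V_{\xi_s}$, where $\xi_s(g)=\Delta_B(s)^{-1}\delta_B(s)^{1/2}\xi(gs^{-1})$. Since $\xi_s\to\xi$ as $s\to1$, and likewise for $\eta$, condition (R) holds.

Next take for $\rho$ the restriction of $\lambda^B_\Gamma$ to $B$. Then $V_\xi\colon\Hc^B_\Gamma\to\Hc_\Gamma$ is given by
$$(V_\xi v)(g,o)=\int_B\xi(gs)\,\delta_B(s)^{-1/2}v(s^{-1},o)\,ds .$$
It commutes with $O_d$, so $\psi_\Gamma=V_\eta^*\varphi_\Gamma V_\xi$. For $\zeta\in C_c(B\times O_d)$, the same integral with $\zeta$ in place of $v$ defines a function $\zeta'\in C_c(G\times O_d)$, and $V_\xi\Theta^B_\Gamma\zeta=\Theta_\Gamma\zeta'$. This gives (C).

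Let $D=(\supp\xi\cup\supp\eta)\times\{1\}$. The operators $V_\xi$ and $V_\eta$ map functions supported in a set $U$ to functions supported in $DU$. Given a compact $K\subseteq G\times O_d$, put $K'=D^{-1}KD\cap(B\times O_d)$. If $U,V\subseteq(B\times O_d)/\Gamma$ satisfy $U\cap K'V=\emptyset$, then $DU\cap KDV=\emptyset$. This gives (L).

By Theorem~\ref{main}, $\psi$ is the Fourier transform of an element of $C^*(B)$. It follows that the family $(c_\rho\,\varphi(\Ind\rho)\,c'_\rho)_\rho$ belongs to $\Kc$ for all $c,c'\in\Kc$. Let $c=c'$ run through an approximate identity in $C_c(G)$ and use (R). We obtain $b\in\Kc$ with $b_\rho=\varphi(\Ind\rho)$ for all $\rho$.

Every continuous functional on $\Kc$ has the form $c\mapsto\langle c_\rho v,w\rangle$. If it vanishes on $C_r^*(G)$, then it vanishes on $b$, because $\varphi(\Ind\rho)$ lies in the weak closure of $(\Ind\rho)(C^*_r(G))$. By the Hahn--Banach theorem, $b\in C^*_r(G)$. Finally, each $\pi\in\wh G_r$ is contained in the restriction of a representation of $\Kc$ \cite[2.10.2]{Dix64}, that is, in some $\Ind\rho$. Hence $\varphi(\pi)=\pi(b)$ by Remark~\ref{borel}(ii).
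\end{proof}

\begin{example}
Let $G$ be the group of real points of a linear algebraic group over $\RR$. Take for $B$ the identity component of the real points of a maximal connected $\RR$-split solvable subgroup. It is exponential, and it is cocompact in $G$ \cite[\S9]{BoTi65}. So Theorem~\ref{cocompact} describes $\Fc(C_r^*(G))$ in terms of the representations of $G$ induced from the polarizing pairs of $B$ and their limits.

The theorem also applies to every semidirect product of a compact group with an exponential group, where $C^*_r(G)=C^*(G)$. This covers the Euclidean, Cartan and Heisenberg motion groups.

When $B\ne G$, the representations $\pi_\Gamma$ with $\Gamma\in X_d^0$ are in general reducible, so the criterion is less direct than Theorem~\ref{solv}. For reductive groups it is less explicit than the structure theorem of \cite{Wa87}.
\end{example}

\appendix

\section{Complements on inducing data}

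The next result is a form of the constructions of Auslander and Kostant \cite{AK71} and of Puk\'anszky. We include a proof in order to have it in the form used above. We rely on the following two facts, in which $A$ is a closed normal subgroup of a solvable group $Q$, and $Q_\lambda$ is the stabilizer of a character $\lambda$ of $A$.
\begin{enumerate}[(a)]
\item An irreducible representation of $Q_\lambda$ on which $A$ acts by $\lambda$ induces an irreducible representation of $Q$ \cite[Th.~8.1]{Ma58}.
\item An irreducible representation of $Q$ that is trivial on $[A,A]$ is weakly equivalent to a representation induced as in (a), for some $\lambda$ \cite{GR79}.
\end{enumerate}

\begin{proposition}\label{data}
Let $G$ be a connected solvable Lie group. Every irreducible representation $\pi$ of $G$ is weakly equivalent to $\Ind_E^Gj$ for a datum $(E,j)$ of rank at most $\frac12\dim G$.
\end{proposition}

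\begin{proof}
Let $G_1$ be the nilradical of $G$, so that $G/G_1$ is abelian. The maximal torus $N_0$ of $G_1$ is central in $G$, and $G_1/N_0$ is simply connected. Hence connected subgroups of $G_1$ that contain $N_0$ are closed. Consider triples $(Q,N,\rho)$ with the following properties.
\begin{itemize}
\item $Q$ is a closed subgroup of $G$, and $M=Q\cap G_1$ is connected.
\item $N$ is a connected normal subgroup of $Q$ with $N_0\subseteq N\subseteq M$.
\item $\rho$ is an irreducible representation of $Q$ on which $N$ acts by a character $\chi$, and $\Ind_Q^G\rho$ is weakly equivalent to $\pi$.
\item Every irreducible representation of $Q$ on which $N$ acts by $\chi$ induces irreducibly to $G$.
\end{itemize}
The triple $(G,N_0,\pi)$ is one of these. Choose a triple with $\dim N$ maximal, and put $\bar\mf=\mf/\ker d\chi$ and $\bar\nf=\nf/\ker d\chi$. The ideal $\bar\nf$ is central in $\bar\mf$ and has dimension at most one.

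We claim that every $Q$-invariant abelian ideal of $\bar\mf$ lies in $\bar\nf$. Otherwise there is a connected normal subgroup $A$ of $Q$ with $N\subsetneq A\subseteq M$ and $\rho([A,A])=1$. By (a) and (b) we obtain a triple $(Q_\lambda,A,\rho_1)$. Here $Q_\lambda\cap G_1$ is connected, because it is the stabilizer of $d\lambda$ for a unipotent action of $M=\exp\mf$. This contradicts the maximality of $\dim N$.

In particular, all characteristic abelian ideals of $\bar\mf$ have dimension at most one. By \cite[4.6.2]{Dix74}, either $\mf=\nf$ or $\bar\mf$ is a Heisenberg algebra with center $\bar\nf$. So $V=\mf/\nf$ is a symplectic vector space, of dimension $2d$ say. The group $Q$ acts on $V$ through the abelian group $Q/M$, and by the claim there is no nonzero invariant isotropic subspace. A minimal invariant subspace is therefore a symplectic plane, and $V$ is an orthogonal sum of such planes. An irreducible abelian subgroup of $\mathrm{SL}_2(\RR)$ consists of rotations for some complex structure. Hence we may identify $V$ with $\CC^d$ so that $Q$ acts through $\TT^d$.

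The Fock representation now gives a homomorphism $j_0\colon M\to O_d$ that extends $\chi$. An automorphism of the group $\{t\mathsf W(z)\}$ that fixes the scalars and acts on $\CC^d$ by an element of $\TT^d$ is conjugation by a unique element of $O_d/\TT$. We thus obtain a continuous homomorphism $\bar\jmath\colon Q\to O_d/\TT$ such that $\bar\jmath(h)$ conjugates $j_0(x)$ to $j_0(hxh^{-1})$ for $x\in M$. Put
$$\widetilde Q=\{(h,o)\in Q\times O_d\mid o\TT=\bar\jmath(h)\},\qquad Z=\widetilde Q/\{(x,j_0(x))\mid x\in M\}.$$
Then $Z$ is a central extension of the abelian group $Q/M$ by $\TT$. By the Stone--von Neumann theorem, the formula $\rho(h)=o\otimes\tau(h,o)$ matches the representations of $Q$ on which $N$ acts by $\chi$ with the representations $\tau$ of $Z$ such that $\tau(t)=t^{-1}$ for $t\in\TT$. This correspondence preserves irreducibility. Let $\tau$ correspond to our $\rho$.

Let $Z_1$ be a maximal abelian subgroup of $Z$. It is closed and normal. It is also the stabilizer of each of its characters that is injective on $\TT$. By (a) and (b), $\tau$ is weakly equivalent to an irreducible representation $\Ind_{Z_1}^Z\lambda$ with $\lambda(t)=t^{-1}$ on $\TT$. Let $E\subseteq Q$ be the preimage of $Z_1/\TT\subseteq Q/M$, and define $j(h)=\lambda(h,o)\,o$ for $h\in E$. This does not depend on the choice of $o$. The representation of $Q$ that corresponds to $\Ind_{Z_1}^Z\lambda$ is $\Ind_E^Qj$. So $\Ind_E^Qj$ is irreducible and weakly equivalent to $\rho$. Inducing to $G$ completes the proof.
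\end{proof}

\end{document}
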